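\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[text={6.45in,8.95in}]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{reminder}[1]{\smallskip
\noindent{\bf Reminder of #1. }\em}{\smallskip}

\newcommand{\ssat}[1]{\#\mathrm{SAT}(#1)}
\newcommand{\width}{\operatorname{width}}

\title{MAJORITY-$k$SAT in Linear Time by Plain Backtracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akmal and Williams (FOCS 2021) proved that for fixed $k$ and fixed rational
$\rho\in(0,1)$, one can decide in deterministic linear time whether at least a
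$\rho$-fraction of all assignments satisfy a given $k$-CNF. Their proof extracts
sunflowers under a hierarchy of parameters. Tantau (CCC 2022) found a much shorter
proof, which combines a well-ordering theorem for satisfaction probabilities with
Trevisan's approximate counting algorithm.

We give a simpler proof that uses none of these tools. The algorithm is breadth-first
backtracking: branch on a widest remaining clause, and stop once the finished branches
settle the question. Its answer is evidently correct, and a pigeonhole argument shows
that it stops at a depth bounded in terms of $k$ and the denominator of $\rho$. The
analysis takes about a page, relies on no outside result, and gives an explicit
(though enormous) bound on that depth.
\end{abstract}

\section{Introduction}

Counting the satisfying assignments of a CNF formula is $\#\mathsf{P}$-complete, even
when each clause has two literals~\cite{Val79}. Asking only whether at least half of the
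assignments are satisfying gives MAJORITY-SAT, which is
$\mathsf{PP}$-complete~\cite{Sim75,Gil77} and is a common source of hardness results in
probabilistic inference. For decades it was unknown whether this problem stays hard when
clauses have width at most $k$. Akmal and Williams~\cite{AW21} showed that it becomes
solvable in linear time, and that the same holds with $1/2$ replaced by any fixed
rational threshold.

It was already known how to estimate the fraction of satisfying assignments of a $k$-CNF
to any constant additive error in linear time~\cite{Tre04}. The difficulty is that this
fraction can be exponentially close to the threshold, and we must still tell on which
side it lies. Akmal and Williams overcome this with an intricate analysis of sunflowers.
Tantau~\cite{Tan22} overcomes it by first proving a structural theorem about the set of
all possible fractions. We show that a naive search already does the job.

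\subsection{Our Results}

We give a new proof of the main theorem of~\cite{AW21}, in full generality.

\begin{theorem}[Akmal and Williams]\label{thm:main}
Fix an integer $k\ge 1$ and a rational $\rho\in(0,1)$ with denominator $b$. Given a
$k$-CNF $F$ on $n$ variables, one can decide whether $\ssat{F}\ge\rho\cdot 2^n$
deterministically in $O_{k,b}(|F|)$ time.
\end{theorem}

The algorithm has no parameters to set, and one procedure serves for all $k$ and $\rho$.
Some further results of~\cite{AW21} and~\cite{Tan22} follow from its analysis in a few
lines each. Our contribution is the simplicity of the argument; we do not improve the
constant in the running time.

\subsection{Intuition}

Build a backtracking tree for $F$ one level at a time. Each branch chooses a widest
clause of what remains of $F$, and tries all assignments to the variables of that clause.
After $d$ levels, a fraction $A_d$ of all assignments lie on branches that have already
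satisfied $F$, and a fraction $U_d$ lie on unfinished branches. The true fraction of
satisfying assignments is in $[A_d,A_d+U_d]$, so we can stop unless
\[A_d<\rho\le A_d+U_d.\]

Every branching step falsifies its clause with probability at least $2^{-k}$, so $U_d$
decays geometrically. The search can therefore run for long only if $A_d$ keeps creeping
up toward $\rho$ without reaching it. That is, new satisfying branches must keep
appearing.

But a satisfying branch has a cost. It is a short list of literals that meets every
clause, so no node above it can have many disjoint clauses. If the width stayed constant
for a long stretch below such a node, the widest clauses chosen on that stretch would be
disjoint. So the width must drop on \emph{every} long path below that node, and the width
can drop at most $k$ times along a path. The pigeonhole principle turns this into a bound
on the depth of the search.

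\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and compares our proof with earlier ones.
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}.
Section~\ref{sec:more} derives some known consequences, and Section~\ref{sec:open} lists
open problems. Appendix~\ref{app:bound} writes out the depth bound.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf CNF Formulas.} A \emph{clause} is a set of literals, and its \emph{width}
is its size. A \emph{$k$-CNF} is a conjunction of clauses of width at most $k$. We assume
no clause contains both a variable and its negation, since one pass over the input
removes such clauses. We write $|F|$ for the length of $F$, and
$\Pr[F]=\ssat{F}/2^n$ for the probability that a uniformly random assignment satisfies
$F$.

\smallskip
\noindent{\bf Restrictions.} For a partial assignment $\alpha$, the formula $F_\alpha$ is
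obtained from $F$ by deleting each clause in which $\alpha$ makes some literal true, and
deleting from the other clauses the literals that $\alpha$ makes false. If $\alpha$ sets
$r$ variables, its \emph{weight} is $2^{-r}$. This is the probability that a random
assignment extends $\alpha$.

\subsection{Comparison With Related Work}

The original proof~\cite{AW21} (see also~\cite{Akm24}) repeatedly replaces a large
sunflower by its core. It needs a sunflower extraction algorithm, a lemma on sums of
powers of two, and nested families of constants specifying how large and how numerous the
sunflowers must be.

The simplest earlier proof we know is Tantau's~\cite{Tan22}, which has two parts. The
first shows that the values $\Pr[F]$ over all $k$-CNFs contain no infinite increasing
sequence, so that some gap $(\rho-\varepsilon,\rho)$ avoids them all. This is an
induction on $k$, which decomposes formulas along maximal sets of disjoint clauses and
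uses the closure of well-ordered sets of reals under finite sums. The second part runs
Trevisan's approximation algorithm~\cite{Tre04}, which has its own recursion and error
analysis, with error small compared to $\varepsilon$. The well-ordering argument does not
by itself supply the value of $\varepsilon$ that this algorithm needs. Tantau bounds the
gap separately, and also gives a different algorithm that runs without knowing it.

Our proof has one object, the backtracking tree, and one induction. It needs no order
theory and no maximal disjoint sets, and the role of approximate counting is played by
the elementary Lemma~\ref{lem:bounds}. The gap is not an ingredient. It comes out at the
end, with an explicit size (Corollary~\ref{cor:gap}).

Several of the ideas we use are old. The tree is a variant of standard
backtracking~\cite{DLL62}, which was applied to counting in~\cite{BL99}, and of the
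canonical decision tree from proofs of the switching lemma~\cite{Bea94}.
Hirsch~\cite{Hir98} and Trevisan~\cite{Tre04} analyzed shallow branching trees for
$k$-CNFs, in order to find solutions when there are many and to count them approximately.
Lemma~\ref{lem:bounds} is a folklore estimate of this kind. Lemma~\ref{lem:drop} is a
form of the alternative ``many disjoint clauses, or the width can be lowered'' used
in~\cite{Tre04,AW21,Tan22}, and the base case of Lemma~\ref{lem:key} is an easy relative
of the arithmetic gap argument in~\cite{AW21}. What we believe is new is the direct
argument, in Lemmas~\ref{lem:drop} and~\ref{lem:key}, that backtracking settles the
\emph{exact} threshold question at constant depth.

\section{Threshold SAT on Bounded Width CNFs in Linear Time}\label{sec:main}

\begin{reminder}{Theorem~\ref{thm:main}}
Fix an integer $k\ge 1$ and a rational $\rho\in(0,1)$ with denominator $b$. Given a
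$k$-CNF $F$, one can decide whether $\Pr[F]\ge\rho$ deterministically in
$O_{k,b}(|F|)$ time.
\end{reminder}

\subsection{The Algorithm}

\begin{definition}[Backtracking Tree]
The nodes of the tree of $F$ are partial assignments. The root, at level $0$, is the
empty assignment. A node $\alpha$ is \emph{accepting} if $F_\alpha$ has no clauses,
\emph{rejecting} if $F_\alpha$ has an empty clause, and \emph{open} otherwise. Accepting
and rejecting nodes are leaves. An open node $\alpha$ \emph{chooses} the first clause of
maximum width in $F_\alpha$, and we call this maximum $\width(\alpha)$. The children of
$\alpha$ are all of its extensions to the variables of the chosen clause.
\end{definition}

Level $d$ has at most $2^{kd}$ nodes, and each of them sets at most $kd$ variables. Let
$A_d$ be the total weight of the accepting nodes at levels $0,\dots,d$, and let $U_d$ be
the total weight of the open nodes at level $d$. Both are integer multiples of $2^{-kd}$.

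\begin{quote}
{\bf Algorithm B.} For $d=0,1,2,\dots$, build level $d$ of the tree of $F$.\\
If $A_d\ge\rho$, return {\bf YES}. If $A_d+U_d<\rho$, return {\bf NO}.
\end{quote}

The first part of the next lemma shows that any answer returned is correct.

\begin{lemma}\label{lem:bounds}
For all $d\ge0$, we have $A_d\le\Pr[F]\le A_d+U_d$ and $U_d\le(1-2^{-k})^d$.
\end{lemma}

\begin{proof}
A random assignment follows a unique path down from the root, and visits each node with
probability equal to the weight of that node. By level $d$ it has reached an accepting
node and satisfies $F$, or has reached a rejecting node and falsifies $F$, or is at an
open node of level $d$. This gives the first claim. At each open node it falsifies the
chosen clause, and so moves to a rejecting child, with conditional probability at least
$2^{-k}$. This gives the second.
\end{proof}

\subsection{Bounding the Depth}

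\begin{lemma}[Acceptance Forces the Width Down]\label{lem:drop}
Suppose an open node $\alpha$ has an accepting descendant $\beta$ at level at most $s$.
Then every open descendant $\gamma$ of $\alpha$ at level $(k+1)s$ has
$\width(\gamma)<\width(\alpha)$.
\end{lemma}

\begin{proof}
Widths never increase along a path. So if the claim fails, all nodes on the path from
$\alpha$ to $\gamma$ have the same width $w$. This path has more than $ks$ nodes, because
$\alpha$ lies at level at most $s$.

Consider the clauses chosen by these nodes. Each has $w$ literals and is a subset of a
clause of $F_\alpha$, which has at most $w$ literals. Hence each is itself a clause of
$F_\alpha$. No two share a variable, because the variables of one are set before the next
is chosen. Now $\beta$ makes a literal true in every clause of $F_\alpha$, so it sets
more than $ks$ variables. This is impossible at level at most $s$.
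\end{proof}

Say that $F$ \emph{survives level $N$} if Algorithm B returns no answer at any of the
levels $0,\dots,N$. The next lemma says that surviving for long requires a wide node.

\begin{lemma}[Long Searches Need Wide Nodes]\label{lem:key}
For all integers $w\ge0$ and $d\ge1$ there is an integer $N=N_w(d)>d$, depending only on
$w,d,k,b$, with the following property. If a $k$-CNF $F$ survives level $N$, then some
open node at level $d$ has width greater than $w$ and has an accepting descendant at
level at most $N$.
\end{lemma}

\begin{proof}
We induct on $w$, for all $d$ at once.

{\bf Base case: $w=0$.} Take $N>d$ with $(1-2^{-k})^N<2^{-kd}/b$, and suppose $F$
survives level $N$. Then $\rho-A_d$ is a positive integer multiple of $2^{-kd}/b$, so by
Lemma~\ref{lem:bounds},
\[\rho-A_N\;\le\;U_N\;<\;2^{-kd}/b\;\le\;\rho-A_d.\]
Thus $A_N>A_d$, and there is an accepting node at some level in $(d,N]$. Its ancestor at
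level $d$ is open, and every open node has positive width.

{\bf Inductive step: $w\ge1$.} Let $m=2^{kd}$, and define $d_0<d_1<\dots<d_{m+1}=N$ by
\[d_0=d,\qquad d_{i+1}=N_{w-1}\bigl((k+1)d_i\bigr).\]
Suppose $F$ survives level $N$. By the inductive hypothesis, for each $i=0,\dots,m$ there
is an open node $\gamma_i$ at level $(k+1)d_i$ that has width at least $w$ and has an
accepting descendant $\beta_i$ at level at most $d_{i+1}$.

Level $d$ has at most $m$ nodes, so for some $i<j$ the nodes $\gamma_i$ and $\gamma_j$
have the same ancestor $\alpha$ at level $d$. This node is open, and it has the accepting
descendant $\beta_i$ at level at most $d_{i+1}\le d_j\le N$. Lemma~\ref{lem:drop} with
$s=d_j$ gives $\width(\alpha)>\width(\gamma_j)\ge w$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
No node has width greater than $k$. So by Lemma~\ref{lem:key}, no $k$-CNF survives level
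$N=N_k(1)$, a number depending only on $k$ and $b$. Algorithm B therefore returns an
answer by level $N$, and the answer is correct by Lemma~\ref{lem:bounds}.

The algorithm builds at most $2^{kN+1}$ nodes, each a list of at most $kN$ literals. One
pass over $F$, comparing each literal with this list, determines the type of a node and
the clause it chooses. All arithmetic is on numbers with $O_{k,b}(1)$ bits. The total
time is $O_{k,b}(|F|)$.
\end{proof}

\section{Gaps and Greater-Than Thresholds}\label{sec:more}

The results in this section are known, and are not needed for Theorem~\ref{thm:main}. We
include them because they can be read off from the same tree. Throughout, $k,\rho,b$ are
as above and $N=N_k(1)$.

The first gives Tantau's spectral gap and threshold locality theorems~\cite{Tan22} for
rational thresholds.

\begin{corollary}\label{cor:gap}
If a $k$-CNF $F$ has $\Pr[F]<\rho$, then some set $F'$ of at most $2^{kN}$ of its clauses
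satisfies \[\Pr[F]\le\Pr[F']\le\rho-2^{-kN}/b.\]
\end{corollary}

\begin{proof}
Algorithm B returns {\bf NO} at some level $d\le N$. There are at most $2^{kd}$ rejecting
nodes at levels up to $d$, of total weight $1-A_d-U_d$. For each of them, put into $F'$
one clause of $F$ that it falsifies. Then $\Pr[F']\le A_d+U_d$, and $A_d+U_d$ is a
multiple of $2^{-kN}$ that is less than $\rho$.
\end{proof}

The second gives the upper bounds of~\cite{AW21} for the strict version of the problem.

\begin{corollary}
Deciding whether a $k$-CNF $F$ has $\Pr[F]>\rho$ is in $\mathsf{NP}$ for every fixed $k$,
and in $\mathsf{P}$ for $k\le3$.
\end{corollary}

\begin{proof}
Run Algorithm B, and answer {\bf NO} if it does. Otherwise $A_N\ge\rho>0$. Extend the
tree to level $D=(k+1)N$, and answer {\bf YES} if $A_D>\rho$. In the remaining case
$A_D=\rho$, so $\Pr[F]>\rho$ exactly when $F_\gamma$ is satisfiable for some open node
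$\gamma$ at level $D$. There are constantly many such formulas. By Lemma~\ref{lem:drop}
applied to the root, each is a $(k-1)$-CNF. Finally, SAT is in $\mathsf{NP}$ and 2SAT is
in $\mathsf{P}$.
\end{proof}

\begin{remark}[Irrational Thresholds]
The depth bound uses the rationality of $\rho$ only in the base case of
Lemma~\ref{lem:key}. For any real $\rho\in(0,1)$, replace $2^{-kd}/b$ there by the
distance from $\rho$ to the largest multiple of $2^{-kd}$ strictly below $\rho$. The
proof then bounds the depth by some $N$ depending on $k$ and $\rho$, and the algorithm
needs only the integer $\lceil 2^{kN}\rho\rceil$ to make its comparisons. This recovers
Tantau's extension of Theorem~\ref{thm:main} to real thresholds.
\end{remark}

\section{Concluding Thoughts \& Open Problems}\label{sec:open}

\begin{itemize}
\item {\bf The True Depth of the Search.} Our bound $N_k(1)$ comes from a recursion of
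Ackermann type. For $k=2$ and $k=3$ it is much weaker than the bounds that~\cite{AW21}
obtain with specialized algorithms. How deep does Algorithm B actually go in the worst
case?

\item {\bf Other Counting Problems.} The proof needs only that each branching step
rejects with constant probability, and that an accepting branch forces a bounded quantity
to drop on all long paths below its ancestors. Which other hard counting problems have
branching procedures with these two properties?
\end{itemize}

\appendix

\section{Runtime Dependence on the Width and Threshold}\label{app:bound}

Let $c=2^k(k+\lceil\log_2 b\rceil)$. Since $(1-2^{-k})^{2^k}<1/2$, for all $d\ge1$ we
have
\[(1-2^{-k})^{cd}<2^{-kd}b^{-d}\le 2^{-kd}/b.\]
So in Lemma~\ref{lem:key} we may take
\[N_0(d)=cd,\qquad
N_w(d)=\underbrace{g_w\circ\dots\circ g_w}_{2^{kd}+1\text{ times}}(d),
\quad\text{where } g_w(x)=N_{w-1}\bigl((k+1)x\bigr).\]
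Algorithm B stops by level $N=N_k(1)$, after at most $2^{kN+1}$ passes over the formula.
It never has to compute these numbers.

\end{document}
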